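# A short proof of the non-relativistic limit for Dirac operators with an Aharonov–Bohm field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallone, Michelangeli and Noja proved that Dirac operators with an Aharonov–Bohm field converge in the norm resolvent sense to Schrödinger operators as $c\to\infty$, once the rest energy is removed and the boundary condition at the solenoid is suitably scaled. We give a short proof that uses no Green function, special function or Kreĭn formula. After the lower spinor component is rescaled, the Dirac equation and its boundary condition form one bounded operator between two fixed Hilbert spaces. This operator converges in norm to an invertible one, and a Neumann series finishes the proof. The argument also gives convergence on the whole resolvent set of the limit, with the exact rate.

## 1. Introduction

### The operators

Fix $m>0$ and $\alpha\in(-\frac12,\frac12)$, and put $\nu=1+2\alpha>0$. As in [GMN], we use the partial wave decomposition, which does not depend on $c$. It identifies $L^2(\mathbb R^2)$ with
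$$\mathfrak H=\bigoplus_{k\in\mathbb Z}L^2(0,\infty),$$
and the spinor space with $\mathfrak H\oplus\mathfrak H$. Inner products are antilinear in the first argument.

In channel $k$ let
$$A_k=\frac{d}{dr}+\frac{\alpha+k}{r},\qquad B_k=-\frac{d}{dr}+\frac{\alpha+k}{r}.$$
Each has its maximal domain, consisting of the locally absolutely continuous $L^2$ functions that it maps into $L^2$. The minimal Dirac and Schrödinger operators, defined on smooth functions with compact support in $(0,\infty)$, are
$$h_k=\begin{pmatrix}mc^2&icB_k\\-icA_k&-mc^2\end{pmatrix},\qquad
s_k=\frac{B_kA_k}{2m}=\frac1{2m}\Big(-\frac{d^2}{dr^2}+\frac{(\alpha+k)(\alpha+k+1)}{r^2}\Big).$$
As $r\downarrow0$ one has the following expansions, which we rederive in Section 2:
$$\begin{aligned}
(u,v)&=(g_0r^{-\alpha},\,g_1r^{\alpha})+o(r^{1/2})&&\text{for }(u,v)\in D(h_0^*),\\
u&=a_0r^{-\alpha}+a_1r^{1+\alpha}+o(r^{3/2})&&\text{for }u\in D(s_0^*).
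\end{aligned}$$

For $\gamma,\theta\in\mathbb R\cup\{\infty\}$, the Hamiltonians of [GMN] are the following direct sums.

* $H_c^\gamma$ is $\overline{h_k}$ in each channel $k\ne0$. In channel $0$ it is the restriction of $h_0^*$ to $g_1=-i\gamma g_0$.
* $S^\theta$ is $\overline{s_k}$ in each channel $k\neq0,-1$, and the Friedrichs extension of $s_{-1}$ in channel $-1$. In channel $0$ it is the restriction of $s_0^*$ to $a_1=\theta a_0$.

The parameter value $\infty$ means $g_0=0$, respectively $a_0=0$. We regard $\mathbb R\cup\{\infty\}$ as a circle and set $1/\infty=0$.

**Theorem.** *Let $\gamma(c),\theta\in\mathbb R\cup\{\infty\}$ satisfy*
$$\theta_c:=\frac{2mc\,\gamma(c)}{1+2\alpha}\longrightarrow\theta\qquad(c\to\infty).$$
*Put $\delta_c=|\theta_c-\theta|$ if $\theta\ne\infty$, and $\delta_c=1/|\theta_c|$ if $\theta=\infty$.*

*(a) The spectrum of $S^\theta$ is real and contains at most one negative point.*

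*(b) For every compact $K\subset\rho(S^\theta)$ there are $c_0$ and $C$ such that, for all $c\ge c_0$, we have $K\subset\rho(H_c^{\gamma(c)}-mc^2)$ and*
$$\sup_{z\in K}\big\|(H_c^{\gamma(c)}-mc^2-z)^{-1}-(S^\theta-z)^{-1}\oplus0\big\|\le C\,(c^{-1}+\delta_c).\tag{1}$$

The main theorem of [GMN] (Theorem 1.1 there) has the same hypotheses. It asserts that some fixed negative interval $J$ lies in $\rho(S^\theta)$ and in $\rho(H_c^{\gamma(c)}-mc^2)$ for all large $c$, and that the resolvents converge in norm for $z\in J$ and for non-real $z$. To recover it, take $K=J$, any compact negative interval avoiding the possible point in (a), or take $K=\{z\}$ with $z\notin\mathbb R$.

### Previous work

The self-adjoint realisations go back to [SG, Ta] in the Dirac case and to [AT, DS] in the Schrödinger case.

The classical theory of the non-relativistic limit is developed in [Hu, GGT] and [Th, Ch. 6]. It applies to supersymmetric Dirac operators, whose domain splits into an upper and a lower part. For $\gamma\ne0,\infty$ the boundary condition couples the two components, so this theory does not apply directly. One-dimensional models with coupling boundary conditions have been treated through explicit resolvent kernels or Weyl functions [BD, CMP, Cu, HT, KK].

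For the Aharonov–Bohm field, the result and the scaling are due to [GMN], whose proof is the only one we know. (Our numbering and comparisons refer to the arXiv version.) That proof has four stages:

1. It finds the deficiency spaces and Green kernels in terms of Bessel functions, and establishes their bounds and asymptotics.
2. It derives a Dirac and a Schrödinger resolvent formula from Kreĭn–Višik–Birman–Grubb theory.
3. It identifies a supersymmetric reference extension and applies [Th, Cor. 6.2] to it.
4. It passes to the limit in the rank-one terms using Gamma-function identities, and separately controls the eigenvalue in the gap.

### What is new

Our proof needs none of these four stages. Section 2 rewrites the domains by integration by parts. The limit is then taken in Section 3, for all channels at once and for real and non-real $z$ together. The uniform estimate (1) and its optimality (Section 4) are additions to [GMN].

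The proof combines two known devices. Rescaling the lower component by $c$ comes from the classical theory [GGT, Th]. Treating a boundary condition as an extra row of the operator is standard for boundary value problems; see [LM], and [AM] for parameter-dependent ordinary differential equations.

We use basic Hilbert space theory: adjoints, the Friedrichs extension, and the bounded inverse and spectral theorems. The only other input is this textbook fact [RS, Theorems X.7, X.8, X.10]:

> **(W)** If $q\ge\frac34$, then $-d^2/dr^2+q/r^2$ is essentially self-adjoint on $C_c^\infty(0,\infty)$.

It serves only to identify $\overline{s_k}$ with the Friedrichs extension of $s_k$ when $k\ne0,-1$. No result of [GMN] is used.

## 2. The domains

Let $A_k^\circ$ and $B_k^\circ$ be the restrictions of $A_k$ and $B_k$ to $C_c^\infty(0,\infty)$. By the definition of the weak derivative, $A_k=(B_k^\circ)^*$ and $B_k=(A_k^\circ)^*$. So $A_k$ and $B_k$ are closed, and
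$$A_k^*=\overline{B_k^\circ}\subset B_k,\qquad B_k^*=\overline{A_k^\circ}\subset A_k.\tag{2}$$
Thus $A=\bigoplus_kA_k$ and $B=\bigoplus_kB_k$ are closed and densely defined in $\mathfrak H$, and $A^*\subset B$. We give $D(A)$ and $D(B)$ their graph norms, and write $u_k$ for the component of $u$ in channel $k$.

**Lemma 1.** *The limits*
$$\Gamma_0u=\lim_{r\downarrow0}r^{\alpha}u_0(r),\qquad \Gamma_1v=\lim_{r\downarrow0}r^{-\alpha}v_0(r)$$
*define bounded functionals on $D(A)$ and $D(B)$ respectively, and*
$$\langle u,Bv\rangle=\langle Au,v\rangle+\overline{\Gamma_0u}\;\Gamma_1v\qquad(u\in D(A),\ v\in D(B)).\tag{3}$$

*Proof.* Let $p>-\frac12$, let $f$ be locally absolutely continuous, and suppose that $F=f'+pf/r\in L^2$. Then $r^pf(r)=b+\int_0^rt^pF(t)\,dt$ for a constant $b$. By Cauchy–Schwarz,
$$f(r)=b\,r^{-p}+o(r^{1/2})\qquad(r\downarrow0).\tag{4}$$
Suppose also that $f\in L^2$. Integrating the formula for $r^pf$ over $(0,1)$ gives $|b|\le C_p(\|f\|+\|F\|)$. Moreover, (4) forces $b=0$ if $p>\frac12$. The cases $p=\pm\alpha$ prove the first assertion.

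Now let $u\in D(A_k)$ and $v\in D(B_k)$. Both $\bar uv$ and
$$(\bar uv)'=\overline{A_ku}\,v-\bar u\,B_kv$$
are integrable. Hence $\bar uv$ vanishes at infinity and has a limit at $0$. For $k=0$ this limit is $\overline{\Gamma_0u}\,\Gamma_1v$. For $k\ne0$ we have $|\alpha+k|>\frac12$, so one of $u,v$ is $o(r^{1/2})$ by (4). The limit is then zero, since otherwise the other function would exceed $r^{-1/2}$ in modulus near $0$ and would not be in $L^2$. Integrating and summing over $k$ gives (3). ∎

**Lemma 2.** *We have $H_c^\gamma=\begin{pmatrix}mc^2&icB\\-icA&-mc^2\end{pmatrix}$ and $S^\theta=\frac1{2m}BA$ on the domains*
$$\begin{aligned}
D(H_c^\gamma)&=\{(u,v)\in D(A)\oplus D(B):\ \Gamma_1v=-i\gamma\,\Gamma_0u\},\\
D(S^\theta)&=\{u\in D(A):\ Au\in D(B),\ \ \Gamma_1Au=\nu\theta\,\Gamma_0u\}.
\end{aligned}$$
*For the parameter value $\infty$, the boundary condition reads $\Gamma_0u=0$.*

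*Proof. Channels $k\ne0$.* By (3), both inclusions in (2) are equalities. So $C_c^\infty$ is a core for $A_k$ and for $B_k=A_k^*$. It follows that $D(\overline{h_k})=D(A_k)\oplus D(B_k)$.

It also follows that the form of $s_k$ has closure $\frac1{2m}\|A_ku\|^2$ on $D(A_k)$. The Friedrichs extension of $s_k$ is therefore $\frac1{2m}A_k^*A_k=\frac1{2m}B_kA_k$. For $k\neq0,-1$ it equals $\overline{s_k}$ by (W), since $(\alpha+k)(\alpha+k+1)>\frac34$.

*Channel $0$.* The mass term is bounded, so $D(h_0^*)=D(A_0)\oplus D(B_0)$. By (4), the first expansion of Section 1 holds with $g_0=\Gamma_0u$ and $g_1=\Gamma_1v$.

Clearly $\frac1{2m}B_0A_0\subset s_0^*$. Conversely, let $u\in D(s_0^*)$ and put $w=u'+\alpha u/r$. Then $w'-\alpha w/r=-2m\,s_0^*u\in L^2$. By (4), $w=br^\alpha+o(r^{1/2})$, so $w\in L^2(0,1)$. On $(1,\infty)$ both $u$ and $u''$ are square integrable, and hence so is
$$u'(r)=u(r+1)-u(r)-\int_0^1(1-t)\,u''(r+t)\,dt.$$
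Thus $w\in L^2(0,\infty)$ and $u\in D(B_0A_0)$. Integrating $(r^\alpha u)'=r^\alpha w=br^{2\alpha}+o(r^{\alpha+1/2})$ gives the second expansion of Section 1, with
$$a_0=\Gamma_0u,\qquad \nu a_1=b=\Gamma_1A_0u.\tag{5}$$

*The direct sums.* The statement about $H_c^\gamma$ now follows because the mass term is bounded. For $S^\theta$ it remains to see that $D(S^\theta)\subset D(A)$. This holds because, for $u\in D(S^\theta)$,
$$\sum_{k\ne0}\|A_ku_k\|^2=\sum_{k\ne0}\langle u_k,B_kA_ku_k\rangle\le2m\|u\|\,\|S^\theta u\|.\qquad∎$$

Finally, every pair $(a_0,a_1)\in\mathbb C^2$ occurs in (5). Indeed, let $\chi$ be a smooth cut-off equal to $1$ near $0$ and to $0$ for large $r$. The expression $B_0A_0$ annihilates $r^{-\alpha}$ and $r^{1+\alpha}$, so
$$\chi(r)\,(a_0r^{-\alpha}+a_1r^{1+\alpha})\in D(B_0A_0).\tag{6}$$

## 3. Proof of the theorem

### Part (a)

For $u,\phi\in D(s_0^*)$, formulas (3) and (5) give
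$$\langle u,s_0^*\phi\rangle-\langle s_0^*u,\phi\rangle=\frac{\nu}{2m}\Big(\overline{a_0(u)}\,a_1(\phi)-\overline{a_1(u)}\,a_0(\phi)\Big).$$
By (6), this vanishes for all $\phi$ with $a_1=\theta a_0$ exactly when $u$ satisfies the same condition. So $S^\theta$ is self-adjoint in channel $0$. In every other channel it is a Friedrichs extension. Hence $S^\theta$ is self-adjoint.

Suppose its spectrum had two negative points. The spectral subspace of some compact negative interval would then have dimension at least two, and would contain a vector $u\ne0$ with $\Gamma_0u=0$. By (3), we would get $0>2m\langle u,S^\theta u\rangle=\|Au\|^2$, which is impossible.

### Part (b)

Let $c$ be large or equal to $\infty$, and put $\theta_\infty=\theta$. Consider the fixed Hilbert spaces
$$X=D(A)\oplus D(B),\qquad Y=\mathfrak H\oplus\mathfrak H\oplus\mathbb C.$$
Define $L_c(z):X\to Y$ by
$$L_c(z)(u,w)=\Big(\frac{Bw}{2m}-zu,\quad Au-w-\frac{z}{2mc^2}\,w,\quad \ell_c(u,w)\Big),$$
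where
$$\ell_c(u,w)=\begin{cases}\Gamma_1w-\nu\theta_c\,\Gamma_0u&\text{if }\theta\ne\infty,\\[2pt] \theta_c^{-1}\,\Gamma_1w-\nu\,\Gamma_0u&\text{if }\theta=\infty.\end{cases}$$
By Lemma 1 these operators are bounded, and
$$\sup_{z\in K}\|L_c(z)-L_\infty(z)\|=O(c^{-2}+\delta_c).\tag{7}$$

**Step 1: both resolvent equations are equations for $L$.** For finite $c$, substitute $w=2imc\,v$ in the Dirac equation and multiply its second row by $i/c$. The boundary condition becomes $\Gamma_1w=\nu\theta_c\Gamma_0u$. So, for $(u,w)\in X$, Lemma 2 gives
$$L_c(z)(u,w)=(f,\,ig/c,\,0)\iff
\begin{cases}(u,v)\in D(H_c^{\gamma(c)}),\\ (H_c^{\gamma(c)}-mc^2-z)(u,v)=(f,g).\end{cases}\tag{8}$$
For $c=\infty$, the same lemma gives
$$L_\infty(z)(u,w)=(f,0,0)\iff w=Au,\quad u\in D(S^\theta),\quad (S^\theta-z)u=f.\tag{9}$$

**Step 2: $L_\infty(z)$ is bijective for $z\in\rho(S^\theta)$.** It is injective by (9). Its range contains the following vectors, where $*$ denotes an entry whose value is irrelevant.

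* *Every $(f,0,0)$.* This follows from (9).
* *A vector $(*,0,1)$.* Apply $L_\infty(z)$ to $(u,Au)$, where $u$ is a function (6) in channel $0$, chosen so that $\ell_\infty(u,Au)=1$.
* *A vector $(*,g,*)$ for every $g\in\mathfrak H$.* The graph of $A$ is closed, and its orthogonal complement is $\{(A^*w,-w):w\in D(A^*)\}$. Decomposing $(0,g)$ accordingly gives $g=Au-w$ with $u\in D(A)$ and $w\in D(A^*)\subset D(B)$.

Every element of $Y$ is a linear combination of such vectors, so $L_\infty(z)$ is surjective.

**Step 3: the Neumann series.** By the bounded inverse theorem, $L_\infty(z)^{-1}$ is bounded. It depends continuously on $z$, so its norm is at most some $M$ on $K$. By (7), for large $c$ we have $\|L_c(z)-L_\infty(z)\|\le1/(2M)$ on $K$. Then $L_c(z)$ is invertible, and uniformly on $K$,
$$\|L_c(z)^{-1}-L_\infty(z)^{-1}\|\le2M^2\|L_c(z)-L_\infty(z)\|=O(c^{-2}+\delta_c).\tag{10}$$

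Define bounded maps $F_c:\mathfrak H\oplus\mathfrak H\to Y$ and $E_c:X\to\mathfrak H\oplus\mathfrak H$ by
$$F_c(f,g)=(f,\,ig/c,\,0),\qquad E_c(u,w)=\Big(u,\,\frac{w}{2imc}\Big).$$
By (8), every $z\in K$ lies in $\rho(H_c^{\gamma(c)}-mc^2)$. By (8) and (9),
$$(H_c^{\gamma(c)}-mc^2-z)^{-1}=E_c\,L_c(z)^{-1}F_c,\qquad (S^\theta-z)^{-1}\oplus0=E_\infty\,L_\infty(z)^{-1}F_\infty.$$
Both $\|E_c-E_\infty\|$ and $\|F_c-F_\infty\|$ are $O(c^{-1})$. Together with (10), this proves (1). ∎

## 4. Complements

These are not needed for the theorem.

**The rate is exact.** *For every $z\in\rho(S^\theta)$, the norm in (1) is at least $C'(c^{-1}+\delta_c)$ for some $C'>0$ and all large $c$.*

*Proof.* Let $u\in D(S^\theta)$ be the function (6) with $(a_0,a_1)=(1,\theta)$, or with $(a_0,a_1)=(0,1)$ if $\theta=\infty$. Put $f=(S^\theta-z)u$ and $\eta_c=\ell_c(u,Au)$. Then $|\eta_c|=\nu\delta_c$. Also $Au\ne0$, because $r^{-\alpha}\notin L^2(0,\infty)$.

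Let $(u_c,w_c)=L_c(z)^{-1}(f,0,0)$. Since $L_c(z)(u,Au)=(f,O(c^{-2}),\eta_c)$, we have
$$(u,Au)-(u_c,w_c)=\eta_c\,L_c(z)^{-1}(0,0,1)+O(c^{-2}).$$
The non-zero vector $L_\infty(z)^{-1}(0,0,1)$ has the form $(\phi,A\phi)$, so $\phi\ne0$. The resolvent difference maps $(f,0)$ to $(u_c-u,\ w_c/(2imc))$. By (10), these two components have norms
$$\nu\delta_c\big(\|\phi\|+o(1)\big)+O(c^{-2})\qquad\text{and}\qquad\frac{\|Au\|+o(1)}{2mc}.$$
Adding them gives the lower bound. ∎

**The positron limit.** As observed in [GMN], the limit at $-mc^2$ follows by symmetry. We display the dependence on $\alpha$, and put $(Pu)_k=u_{-k}$ and $U(u,v)=(Pv,-Pu)$. Changing the sign of $\alpha+k$ turns $(A_k,B_k)$ into $(-B_k,-A_k)$. Hence Lemma 2 gives
$$UH_{c,\alpha}^{\gamma}U^{-1}=-H_{c,-\alpha}^{1/\gamma}.$$
If $2mc/\big((1-2\alpha)\gamma(c)\big)\to\theta$, the theorem therefore yields
$$(H_{c,\alpha}^{\gamma(c)}+mc^2-z)^{-1}\longrightarrow0\oplus(-PS_{-\alpha}^{\theta}P-z)^{-1}$$
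in norm, locally uniformly for $z\in\rho(-S^\theta_{-\alpha})$.
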